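\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Counterexamples for determinants of Mahler measures]{Counterexamples to a conjecture on determinants of Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

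\begin{abstract}
Samart and Tao conjectured that, for the $\Q$-curves over real quadratic fields in the families $x+x^{-1}+y+y^{-1}+\sqrt t$ and $x^3+y^3+1-\sqrt[3]{t}xy$, a $2\times2$ determinant of Mahler measures is a rational multiple of $\pi^{-4}L(E,2)$. We prove that this fails for infinitely many $t$ in each family. The proof shows that the Mahler measures attached to certain isogenous curves satisfy, for almost all values of an integer parameter, no algebraic relation of a given degree. It follows in the same way that Boyd's formulas fail for infinitely many rational $t$, and that the regulator on the tame $K_2$ group has dense image for infinitely many elliptic curves over $\Q$. The case in which $t$ is an algebraic integer is not decided.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The logarithmic Mahler measure of a non-zero Laurent polynomial $P\in\C[x^{\pm1},y^{\pm1}]$ is
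\[
\m(P)=\int_0^1\!\!\int_0^1\log|P(e^{2\pi i\theta},e^{2\pi i\phi})|\,d\theta\,d\phi .
\]
Much of what is known about its relation to $L$-functions comes from the two families
\[
P_t=x+\frac1x+y+\frac1y+\sqrt t,\qquad Q_t=x^3+y^3+1-\sqrt[3]{t}\,xy,
\]
whose zero loci have the Weierstrass models
\begin{align*}
\cF_t&: Y^2=X^3+t(t-8)X^2+16t^2X,\\
\cC_t&: Y^2=X^3-27t^2\bigl(X-4t(t-27)\bigr)^2 .
\end{align*}
Put $\mu(t)=\m(P_t)$ and $\nu(t)=\m(Q_t)$. (For $-1<t<27$ the definition of $\nu$ is modified in \cite{ST}; only $t>27$ will occur here.) The experiments of Boyd \cite{Boyd} and Rodriguez Villegas \cite{RV} predict that
\begin{equation}\label{E:Boyd}
\mu(t)\in\Q\cdot\pi^{-2}L(\cF_t,2),\qquad \nu(t)\in\Q\cdot\pi^{-2}L(\cC_t,2)
\end{equation}
for large integers $t$.

Over a number field, a determinant takes the place of the single Mahler measure. Identities of this kind were proven for some CM curves over real quadratic fields by Guo, Ji, Liu, and Qin \cite{GJLQ}, by Tao, Guo, and Wei \cite{TGW}, and by Tao and Guo \cite{TG}. Samart and Tao \cite{ST} then settled all totally real CM parameters of degree $2$ and $4$. For curves without complex multiplication they proposed the following statement.

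\begin{conjecture}[{\cite[Conjecture~7.1]{ST}}]\label{C:ST}
Let $K$ be a real quadratic field with non-trivial automorphism $\sigma$, and let $t\in K\setminus\Q$. Suppose that $\cF_t$ and $\cF_{t^\sigma}$ are isogenous over $K$. Then
\begin{equation}\label{E:ST}
\det\begin{pmatrix}a\mu(t)&b\mu(t^\sigma)\\-\mu(t^\sigma)&\mu(t)\end{pmatrix}=\frac{r}{\pi^4}L(\cF_t/K,2)
\end{equation}
for some non-zero integers $a,b$ and some $r\in\Q$. The same holds with $(\nu,\cC_t)$ in place of $(\mu,\cF_t)$.
\end{conjecture}

Examples offered in its support, such as $t=8+9\sqrt2$, are algebraic integers, but the statement carries no such hypothesis. This leads to two problems:
\begin{itemize}
\item[(i)] Decide whether Conjecture~\ref{C:ST} is true.
\item[(ii)] Decide whether \eqref{E:Boyd} holds for all large rational $t$.
\end{itemize}

There is a well-known reason to expect trouble when $t$ has a denominator. Bloch and Grayson \cite{BG} observed numerically that regulators of elements of $K_2(E)$ need not be rational multiples of an $L$-value unless the elements extend to a regular model. The obstruction to such an extension was computed by Schappacher and Scholl \cite{SS}; see also \cite{RV} and the recent work of Graham, Horawa, Lack, and Luo \cite{GHLL}. These results distinguish elements of $K_2(E)$. They do not distinguish the corresponding real numbers, because the regulator is not known to be injective. No numerical computation can refute \eqref{E:Boyd} or \eqref{E:ST} either, since the rational coefficients are unrestricted. An irrationality theorem is needed.

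In this paper we answer both problems in the negative. For example, let $u>u'$ be the roots of $U^2-nU-2$, and put $k=u+u'^2\in\Q(\sqrt{n^2+8})$. For large $n$, both
\begin{equation}\label{E:sample}
t=k^3\qquad\text{and}\qquad t=\frac{(k+6)^3}{k^2+3k+9}
\end{equation}
satisfy the hypothesis of Conjecture~\ref{C:ST} for the family $\cC_t$. We show that, for almost all $n$, at least one of them violates its conclusion. Throughout, \emph{almost all} means all positive integers outside a set of natural density zero.

Our argument uses nothing about $L(E,2)$ except its invariance under isogeny. The two curves in \eqref{E:sample} are isogenous, so two instances of the conjecture would give a quadratic relation among four Mahler measures. We rule this out with the theory of $G$-functions, whose application to periods goes back to Bombieri \cite{Bombieri}, the Chudnovskys \cite{CC}, and Andr\'e \cite{Andre}; see Baldi, Binyamini, and Urbanik \cite{BBU} for recent density results. The Mahler measures contain a term $\log n$, to which that theory does not apply. We remove it by comparing the parameters $n$ and $n+b$.

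The result has two limits. It does not say which member of a pair is the counterexample, and it neither proves nor disproves Conjecture~\ref{C:ST} for algebraic integers, which is the case predicted by Beilinson's conjectures.

Section~\ref{S:tools} collects the facts we need about Mahler measures and $G$-functions. The isogenous parameters are constructed in Section~\ref{S:isog}. In Section~\ref{S:func} we prove that their Mahler measures are algebraically independent as functions of $n$. The main results are stated and proven in Section~\ref{S:results}. Section~\ref{S:examples} gives two examples, and Section~\ref{S:remarks} discusses what is left open.

\section{Tools of the trade}\label{S:tools}

We treat the two families together. The symbols $E_t$, $m(t)$, $\kappa$, $R$, and $a_j$ stand for
\[
\cF_t,\ \ \mu(t),\ \ 2,\ \ 16,\ \ \binom{2j}{j}^2
\qquad\Bigl(\text{resp. }\ \cC_t,\ \ \nu(t),\ \ 3,\ \ 27,\ \ \frac{(3j)!}{j!^3}\Bigr).
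\]
Expanding the logarithm and integrating term by term gives
\begin{equation}\label{E:series}
\kappa\,m(t)=\operatorname{Re}\bigl(\log t-h(1/t)\bigr)\quad (|t|>R),\qquad h(z)=\sum_{j\ge1}\frac{a_j}{j}z^j .
\end{equation}

Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. Let $\mathsf t(q)=q^{-1}+O(1)$ be the Hauptmodul
\[
\frac{\eta(2\tau)^{24}}{\eta(\tau)^8\eta(4\tau)^{16}}\ \text{ for }\Gamma_0(4)
\qquad\Bigl(\text{resp. }\ 27+\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}}\ \text{ for }\Gamma_0(3)\Bigr).
\]
The curve $E_{\mathsf t(q)}$ is isogenous to $\C/(\Z+\Z\tau)$; see \cite[Lemmas~2.2 and~2.3]{ST}. Rodriguez Villegas \cite{RV} showed that
\begin{equation}\label{E:RV}
D\bigl(\log\mathsf t-h(1/\mathsf t)\bigr)=-\mathsf e(q),
\end{equation}
where $\mathsf e$ is the holomorphic modular form of weight $3$ given by
\begin{equation}\label{E:e}
\frac{\eta(\tau)^4\eta(2\tau)^6}{\eta(4\tau)^4}=1-4q-4q^2+\cdots
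\qquad\Bigl(\text{resp. }\ \frac{\eta(\tau)^9}{\eta(3\tau)^3}=1-9q+\cdots\Bigr).
\end{equation}

By a \emph{$G$-function} we mean a series in $\Q[[z]]$ which has positive radius of convergence, satisfies a linear differential equation over $\Q(z)$, and whose first $j$ coefficients have a common denominator of size $e^{O(j)}$. Examples are $h(z)$, $\log(1+z)$, and, by Eisenstein's theorem, every algebraic series in $\Q[[z]]$. The $G$-functions form a ring which is stable under differentiation and under substitution of an algebraic series in $z\Q[[z]]$. Our only Diophantine input is the following special case of a theorem of D.~V. and G.~V. Chudnovsky.

\begin{theorem}[{\cite[Theorem~I]{CC}}]\label{T:CC}
Let $F=(F_1,\dots,F_s)^{T}$ be a vector of $G$-functions satisfying $F'=AF$ for a matrix $A$ over $\Q(z)$. If $1,F_1,\dots,F_s$ are linearly independent over $\Q(z)$, then $1,F_1(1/n),\dots,F_s(1/n)$ are linearly independent over $\Q$ for all sufficiently large integers $n$.
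\end{theorem}

We use it through a standard consequence.

\begin{lemma}\label{L:G}
Let $g_1,\dots,g_l$ be $G$-functions which are algebraically independent over $\Q(z)$, and let $\delta\ge1$. For all sufficiently large integers $n$, no non-zero polynomial over $\Q$ of degree at most $\delta$ vanishes at $(g_1(1/n),\dots,g_l(1/n))$.
\end{lemma}

\begin{proof}
The monomials of degree at most $\delta$ in the $g_i$ are linearly independent over $\Q(z)$. Together with all their derivatives they span a finite-dimensional $\Q(z)$-vector space. Complete them, using some of these derivatives, to a basis $F_1,\dots,F_s$. This basis satisfies a system $F'=AF$ over $\Q(z)$.

Choose a positive integer $c$ such that $1/c$ is not a pole of $A$. The $G$-functions $\sqrt{1-cz}\,F_i$ again satisfy a homogeneous system over $\Q(z)$. Their $\Q(z)$-span does not contain $1$, because the $F_i$ continue holomorphically to $1/c$, where $\sqrt{1-cz}$ is branched. Theorem~\ref{T:CC} now shows that the numbers $F_i(1/n)$ are linearly independent over $\Q$ for large $n$.
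\end{proof}

\section{Isogenous parameters}\label{S:isog}

In the next two lemmas the parameters lie in a field of characteristic $0$, and we exclude the finitely many values for which a denominator vanishes or a curve is singular. All isomorphisms and isogenies are defined over that field. We use the classical isogenies of degree $2$ and $3$ (see \cite{Top} for the latter), denoted by $\sim$:
\begin{align}
Y^2=X^3+aX^2+bX\ &\sim\ Y^2=X^3-2aX^2+(a^2-4b)X,\label{E:two}\\
Y^2=X^3+(AX+4B)^2\ &\sim\ Y^2=X^3-27(AX-4A^3+108B)^2.\label{E:three}
\end{align}

\begin{lemma}\label{L:P}
Let $\cL_\lambda$ be the curve $Y^2=X(X+1)(X+\lambda)$, and put $S(z)=8+4z+4/z$. Then
\begin{itemize}
\item[(i)] $\cF_{S(z)}\cong\cL_{z^2}$;
\item[(ii)] $\cF_{16/\lambda}\sim\cL_\lambda$;
\item[(iii)] $\cL_\alpha\sim\cL_\beta$ for $\alpha=p^3\dfrac{2+p}{1+2p}$ and $\beta=p\Bigl(\dfrac{2+p}{1+2p}\Bigr)^3$.
\end{itemize}
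\end{lemma}

\begin{proof}
(i) With $c=4(1+z)/z$, the curve $\cF_{S(z)}$ is $Y^2=X(X+c^2)(X+c^2z^2)$.

(ii) By \eqref{E:two}, $\cF_t$ is isogenous to $Y^2=X(X-t^2)(X-t^2+16t)$. The substitution $(X,Y)\mapsto(t^2(X+1),t^3Y)$ turns this into $\cL_{16/t}$.

(iii) Putting $X=-\lambda u$ identifies $\cL_\lambda$ with $-y^2=u(1-u)(1-\lambda u)$. We apply Jacobi's cubic transformation. Let
\[
\Delta=1+p(2+p)u,\qquad c=\frac{p(2+p)}{1+2p},\qquad U=\frac{u(1+2p+p^2u)^2}{\Delta^2}.
\]
Comparing coefficients shows that
\[
1-U=\frac{(1-u)(1-p^2u)^2}{\Delta^2},\qquad 1-\beta U=\frac{(1-\alpha u)(1-cu)^2}{\Delta^2}.
\]
Thus $U(1-U)(1-\beta U)$ is $u(1-u)(1-\alpha u)$ times a square, which gives a non-constant map $\cL_\alpha\to\cL_\beta$.
\end{proof}

The rational function $\varphi$ in the next lemma comes from the modular equation of degree $3$ for Ramanujan's cubic continued fraction \cite{Chan}.

\begin{lemma}\label{L:Q}
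Put $T(p)=(1+4p)^3/p$ and $\varphi(v)=v(1-v+v^2)/(1+2v+4v^2)$. Then
\begin{itemize}
\item[(i)] $T(-1/(8p))=(1-2p)^3/p^2$ and $\varphi(-1/(2v))=-1/(8\varphi(v))$;
\item[(ii)] $\cC_{T(p)}\sim\cC_{T(-1/(8p))}$;
\item[(iii)] $\cC_{T(v^3)}\sim\cC_{T(\varphi(v))}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a direct substitution. Write $\cD(A,B)$ for the curve on the left of \eqref{E:three}. Since $\cD(A,B)\cong\cD(cA,c^3B)$, and since \eqref{E:three} gives $\cD(t,t^2)\sim\cC_t$, we have
\begin{equation}\label{E:D}
\cD(A,B)\sim\cC_{A^3/B}.
\end{equation}

(ii) The shift $X\mapsto X-1$ turns $\cD(1+4p,p)$ into
\begin{equation}\label{E:six}
Y^2=X^3+(16p^2+8p-2)X^2+(1-8p)X.
\end{equation}
By \eqref{E:two}, this curve is isogenous to
\[
Y^2=X^3+4(1-4p-8p^2)X^2+256p^3(1+p)X.
\]
The last equation is also obtained from \eqref{E:six} by replacing $p$ with $-1/(8p)$ and rescaling $X$ by $(4p)^2$. Now apply \eqref{E:D}.

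(iii) Let $k=(1+4v^3)/v$ and $N=k^2+3k+9$, so that $T(v^3)=k^3$. By \eqref{E:three}, $\cD(k,1)$ is isogenous to $Y^2=X^3-27(kX-4(k-3)N)^2$. The shift $X\mapsto X+12N$ turns this into $\cD(3(k+6),27N)$. Hence $\cC_{k^3}\sim\cC_{(k+6)^3/N}$. Finally,
\[
v^2N=(1-v+v^2)(1+2v+4v^2)^2,\qquad 1+4\varphi(v)=\frac{v(k+6)}{1+2v+4v^2},
\]
and therefore $(k+6)^3/N=T(\varphi(v))$.
\end{proof}

Fix one of the two families. Let $t_1(x),\dots,t_s(x)\in\Q((1/x))$ be algebraic over $\Q(x)$, so that they converge for large $|x|$. We call this system \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(A1)] $t_i(x)=\varepsilon_ix^{d_i}(1+O(1/x))$, where $\varepsilon_i=\pm1$, $d_i\ge1$, and $\varepsilon_1=d_1=1$;
\item[(A2)] the curves $E_{t_i(x)}$ are isogenous over $\C$ whenever $|x|$ is large;
\item[(A3)] the series $\mathsf e(\varepsilon_iq^{d_i})$ are linearly independent over $\C$.
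\end{itemize}

We shall use four systems. Square roots are taken to be positive for large real $x$.

\smallskip
\noindent\textbf{System I} (family $P_t$). With $\rho=\sqrt{(x^2+1)/(x^2+4)}$, put
\[
t_1=S(4\rho^3/x),\quad t_2=S(-4\rho^3/x),\quad t_3=S(4\rho/x^3),\quad t_4=S(-4\rho/x^3).
\]

\noindent\textbf{System II} (family $Q_t$). With $v=(\sqrt{x^2+8}-x)/4$, put
\begin{equation}\label{E:II}
t_1=T(\varphi(v)),\quad t_2=T\Bigl(\frac{-1}{8\varphi(v)}\Bigr),\quad t_3=T(v^3),\quad t_4=T\Bigl(\frac{-1}{8v^3}\Bigr).
\end{equation}

\noindent\textbf{System III} (family $P_t$). Put $t_1=S(4/x)=(x+4)^2/x$ and $t_2=x^2$.

\smallskip
\noindent\textbf{System IV} (family $Q_t$). Use the formulas \eqref{E:II} with $v=1/x$.

\smallskip
For an integer $n\ge2$, let $K_n$ be the field
\[
\Q\bigl(\sqrt{(n^2+1)(n^2+4)}\bigr),\qquad \Q\bigl(\sqrt{n^2+8}\bigr),\qquad \Q,\qquad \Q
\]
in the four respective cases. It contains all the $t_i(n)$.

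\begin{proposition}\label{P:systems}
Systems I--IV are admissible, and for large $n$ the curves $E_{t_i(n)}$ are isogenous over $K_n$. In Systems I and II, the field $K_n$ is real quadratic, and for large $n$ we have
\[
t_1(n)^\sigma=t_2(n)\ne t_1(n),\qquad t_3(n)^\sigma=t_4(n)\ne t_3(n).
\]
In particular, $t_1(n)$ and $t_3(n)$ satisfy the hypothesis of Conjecture~\ref{C:ST}.
\end{proposition}

\begin{proof}
The leading terms are $x,-x,x^3,-x^3$ in System I, they are $x,x^2$ in System III, and they are $x,x^2,x^3,x^6$ in Systems II and IV. This gives (A1) and the two inequalities.

Condition (A3) follows from \eqref{E:e}. In System I, compare first the coefficients of $q$ and $q^2$, and then those of $q^3$ and $q^6$. In the other systems the $d_i$ are distinct, and it suffices to look at the coefficient of $q^{d_i}$ for the least $d_i$ that occurs in a relation.

For System I, take $p=2/x^2$ in Lemma~\ref{L:P}(iii). Then $(2+p)/(1+2p)=2\rho^2$, so $\alpha=(4\rho/x^3)^2$ and $\beta=(4\rho^3/x)^2$. By Lemma~\ref{L:P}(i), the four curves are isogenous over $\Q(x,\rho)$. For System III, use Lemma~\ref{L:P}(i) and (ii) with $z=4/x$ and $\lambda=z^2$. For Systems II and IV, Lemma~\ref{L:Q} gives isogenies over $\Q(v)$. This proves (A2) and the assertion about $K_n$-isogenies.

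The integer $(n^2+1)(n^2+4)$ lies strictly between $(n^2+2)^2$ and $(n^2+3)^2$, and $n^2+8$ is not a square for $n\ge2$. So $K_n$ is real quadratic in Systems I and II. There $\rho^\sigma=-\rho$ and $v^\sigma=-1/(2v)$, respectively. The formulas for the conjugates follow, with the help of Lemma~\ref{L:Q}(i).
\end{proof}

\section{Independence of Mahler measure functions}\label{S:func}

Let $t_1,\dots,t_s$ be an admissible system, and define
\[
M_i(x)=\log\bigl(\varepsilon_it_i(x)\bigr)-h\bigl(1/t_i(x)\bigr),
\]
with the real logarithm for large real $x$. By \eqref{E:series} and (A1), for such $x$ we have
\begin{equation}\label{E:M}
\kappa\,m(t_i(x))=M_i(x)=d_i\log x+g_i(1/x),
\end{equation}
where $g_i$ is a $G$-function.

We begin with a lemma on modular forms. Let $N$ be a multiple of $12$, let $\cM$ be the field of modular functions for $\Gamma(N)$, and let $f$ be a non-zero modular form of weight $1$ for this group. Write $\mathsf E_2$ and $\mathsf E_4$ for the normalized Eisenstein series of level one. We recall from the theory of quasimodular forms \cite[\S5]{Zagier} that $f$ and $\mathsf E_2$ are algebraically independent over $\cM$ and that $D\mathsf E_2=(\mathsf E_2^2-\mathsf E_4)/12$. Moreover, if $g$ is a meromorphic modular form of weight $w$, then $Dg-\frac{w}{12}\mathsf E_2g$ is one of weight $w+2$. Hence $\mathbb F=\cM(f,\mathsf E_2)$ is stable under $D$. Its field of constants is $\C$.

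\begin{lemma}\label{L:primitive}
Let $g$ be a holomorphic modular form of weight $3$ for $\Gamma(N)$. If $g=DF$ for some $F\in\mathbb F$, then $g=0$.
\end{lemma}

\begin{proof}
Consider the $\cM$-linear derivations
\[
W=f\frac{\partial}{\partial f}+2\mathsf E_2\frac{\partial}{\partial\mathsf E_2},\qquad
\mathfrak d=12\frac{\partial}{\partial\mathsf E_2}
\]
of $\mathbb F$. Evaluating on modular forms and on $\mathsf E_2$ gives the usual relations
\[
[W,D]=2D,\qquad [W,\mathfrak d]=-2\mathfrak d,\qquad [\mathfrak d,D]=W.
\]
Since $Wg=3g$, we have $D(WF-F)=0$. After adding a constant to $F$, we may assume that $WF=F$. Put $G=\mathfrak dF$. Using $\mathfrak dg=0$, we find
\[
DG=-F,\qquad WG=-G,\qquad D\mathfrak dG=\mathfrak dDG-WG=0.
\]
So $\mathfrak dG$ is constant. As $W\mathfrak dG=-3\mathfrak dG$, this constant is $0$.

The equations $\mathfrak dG=0$ and $WG=-G$ say that $fG\in\cM$. Thus $G$ is a meromorphic modular form of weight $-1$ with $D^2G=-g$. It has no pole in the upper half-plane, because $g$ has none. It has no pole at a cusp either, by Bol's identity $D^2(G|_{-1}\gamma)=(D^2G)|_3\gamma$ for $\gamma\in\mathrm{SL}_2(\Z)$. A holomorphic form of negative weight vanishes, so $G=0$ and $g=0$.
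\end{proof}

\begin{proposition}\label{P:one}
The functions $M_1,\dots,M_s$ are algebraically independent over $\C(x)$.
\end{proposition}

\begin{proof}
Define $q_i=\varepsilon_ix^{-d_i}(1+O(1/x))$ by $\mathsf t(q_i)=t_i(x)$. Then $q=q_1$ is a local coordinate at $x=\infty$. Write $q=e^{2\pi i\tau}$, and regard $x$ and the $M_i$ as holomorphic functions of $\tau$ on a half-plane $\operatorname{Im}\tau>C$. We can write $q_i=e^{2\pi i\tau_i}$ with
\[
\tau_i=d_i\tau+c_i+O(q),
\]
where $c_i=0$ if $\varepsilon_i=1$ and $c_i=1/2$ otherwise.

By (A2), for each $\tau$ there is a $\gamma\in\mathrm{GL}_2^+(\Q)$ with $\tau_i=\gamma\tau$. This group is countable, so a single $\gamma$ works for uncountably many $\tau$, and hence identically. Letting $\operatorname{Im}\tau\to\infty$ shows that $\gamma\tau=d_i\tau+c_i$. Therefore $q_i=\varepsilon_iq^{d_i}$, and \eqref{E:RV} gives
\[
DM_i=-d_i\,\mathsf e(\varepsilon_iq^{d_i}).
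\]
These are holomorphic forms of weight $3$ for a common group $\Gamma(N)$. By (A3) and Lemma~\ref{L:primitive}, no non-trivial $\C$-linear combination of the $M_i$ lies in $\mathbb F$.

The Kolchin--Ostrowski theorem \cite{Kolchin} states that primitives of elements of a differential field of characteristic $0$, taken in an extension with the same constants, are algebraically independent over that field unless a non-trivial constant linear combination of them belongs to it. So the $M_i$ are algebraically independent over $\mathbb F$. Since $x$ is algebraic over $\C(t_1)\subset\mathbb F$, the proposition follows.
\end{proof}

\begin{proposition}\label{P:two}
There is a positive integer $b_0$ such that, for every integer $b\ge b_0$, the $2s$ functions $M_i(x)$ and $M_i(x+b)$, $1\le i\le s$, are algebraically independent over $\C(x)$.
\end{proposition}

\begin{proof}
The series $1+zh'(z)$ is a Gauss hypergeometric series in $Rz$, so $\log t-h(1/t)$ satisfies a Fuchsian equation in $t$. As the $t_i$ are algebraic, the $M_i$ satisfy a common Fuchsian equation over $\C(x)$. Let $\Sigma\subset\C$ be its set of finite singularities, and choose $b_0$ larger than the diameter of $\Sigma$. For $b\ge b_0$, the equation obtained by replacing $x$ with $x+b$ has singular set $\Sigma'=\Sigma-b$, which is disjoint from $\Sigma$.

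We work with germs at a large real point. Let $\mathbb G$ be the field generated over $\C(x)$ by the solutions of the shifted equation and their derivatives. Put
\[
\Pi=\ker\bigl(\pi_1(\C\setminus(\Sigma\cup\Sigma'))\to\pi_1(\C\setminus\Sigma)\bigr).
\]
Analytic continuation along elements of $\Pi$ fixes every $M_i(x)$. On the other hand, $\Pi$ contains all the standard loops around points of $\Sigma'$, so it maps onto $\pi_1(\C\setminus\Sigma')$. By Schlesinger's theorem \cite[Theorem~5.8]{vdPS}, the monodromy group of a Fuchsian equation is Zariski dense in its differential Galois group. Hence the fixed field of $\Pi$ in $\mathbb G$ is $\C(x)$.

Suppose that the monomials in the $M_i(x)$ satisfy a linear relation over $\mathbb G$. Take one with as few terms as possible, and scale one coefficient to $1$. Applying an element of $\Pi$ and subtracting gives a shorter relation, which must be trivial. So all the coefficients lie in $\C(x)$, contrary to Proposition~\ref{P:one}. Thus the $M_i(x)$ are algebraically independent over $\mathbb G$. This field contains the $M_i(x+b)$, which are algebraically independent over $\C(x)$ by the same proposition.
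\end{proof}

\section{Main results}\label{S:results}

We first pass from functions to their values.

\begin{theorem}\label{T:values}
Let $t_1,\dots,t_s$ be an admissible system and let $\delta\ge1$. For almost all $n$, no non-zero polynomial over $\Q$ of degree at most $\delta$ vanishes at
\[
\bigl(m(t_1(n)),\dots,m(t_s(n))\bigr).
\]
\end{theorem}

\begin{proof}
Put $X_i(x)=M_i(x)/d_i$. Call a large integer $n$ \emph{exceptional} if some non-zero polynomial over $\Q$ of degree at most $\delta$ vanishes at $(X_1(n),\dots,X_s(n))$. By \eqref{E:M}, we must show that the exceptional integers have density zero.

Fix an integer $b\ge b_0$, and consider the $2s-1$ differences
\[
u_i=X_i(x)-X_1(x)\quad(2\le i\le s),\qquad v_i=X_i(x+b)-X_1(x)\quad(1\le i\le s).
\]
With $z=1/x$, we have $\log(x+b)-\log x=\log(1+bz)$ and $1/(x+b)=z/(1+bz)$. So \eqref{E:M} shows that the $u_i$ and $v_i$ are $G$-functions of $z$. They are algebraically independent over $\Q(z)$ by Proposition~\ref{P:two}.

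Suppose that $n$ and $n+b$ are both exceptional, with polynomials $A$ and $B$. In the ring $\Q[Z,U_2,\dots,U_s,V_1,\dots,V_s]$, put
\[
\tilde A=A(Z,Z+U_2,\dots,Z+U_s),\qquad \tilde B=B(Z+V_1,\dots,Z+V_s).
\]
Both vanish when $Z,U_i,V_i$ are given the values of $X_1,u_i,v_i$ at $x=n$. They are coprime, since after an invertible linear substitution they involve disjoint sets of variables.

If one of $\tilde A,\tilde B$ does not involve $Z$, call it $H$. Otherwise let $H$ be their resultant with respect to $Z$. In both cases $H$ is a non-zero polynomial over $\Q$ in the $U_i$ and $V_i$ alone, of degree at most $2\delta^2$, and it lies in the ideal $(\tilde A,\tilde B)$. It therefore vanishes at the values of the $u_i$ and $v_i$ at $z=1/n$. By Lemma~\ref{L:G}, this is impossible once $n$ exceeds a bound depending only on $b$, $\delta$, and the system.

Now fix $J\ge2$ and apply this to $b=b_0,2b_0,\dots,(J-1)b_0$. For large $n$, at most one of the integers $n,n+b_0,\dots,n+(J-1)b_0$ is exceptional. The exceptional integers thus have upper density at most $1/J$, and $J$ is arbitrary.
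\end{proof}

The next theorem answers Problem (i). It shows that the conjecture cannot be repaired by changing the shape of the determinant.

\begin{theorem}\label{T:quadratic}
Let $t_1,\dots,t_4$ be System I or System II, and let $\delta\ge1$. For almost all $n$, there is at most one $t\in\{t_1(n),t_3(n)\}$ such that
\begin{equation}\label{E:shape}
H\bigl(m(t),m(t^\sigma)\bigr)\in\Q\cdot\pi^{-4}L(E_t/K_n,2)
\end{equation}
for some non-constant $H\in\Q[X,Y]$ of degree at most $\delta$. In particular, Conjecture~\ref{C:ST} fails for infinitely many $t$ in the family $\cF_t$, and for infinitely many $t$ in the family $\cC_t$.
\end{theorem}

\begin{proof}
Let $n$ be large and write $m_i=m(t_i(n))$. By Proposition~\ref{P:systems}, the curves $E_{t_1(n)}$ and $E_{t_3(n)}$ are isogenous over $K_n$. They therefore give the same number $\Lambda=\pi^{-4}L(E_t/K_n,2)$. If \eqref{E:shape} holds for both, then
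\[
H_1(m_1,m_2)=r_1\Lambda,\qquad H_3(m_3,m_4)=r_3\Lambda
\]
with $r_1,r_3\in\Q$ and non-constant $H_1,H_3$ of degree at most $\delta$. If $r_1=0$, then $H_1$ is a relation among the $m_i$. If $r_1\ne0$, then
\[
r_3H_1(X_1,X_2)-r_1H_3(X_3,X_4)
\]
is a non-zero polynomial which vanishes at $(m_1,\dots,m_4)$. By Theorem~\ref{T:values}, this happens only for a set of $n$ of density zero.

The left side of \eqref{E:ST} corresponds to $H=aX^2+bY^2$. Both $t_1(n)$ and $t_3(n)$ satisfy the hypothesis of the conjecture by Proposition~\ref{P:systems}, and both tend to infinity with $n$. This proves the last assertion.
\end{proof}

Problem (ii) is settled in the same way.

\begin{theorem}\label{T:rational}
For almost all $n$, the formula \eqref{E:Boyd} holds for at most one of the two rational numbers $t_i(n)$ of System III, and for at most one of the four rational numbers $t_i(n)$ of System IV. In particular, each formula in \eqref{E:Boyd} fails for arbitrarily large rational $t$.
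\end{theorem}

\begin{proof}
The curves of each system are isogenous over $\Q$, so they have the same $L$-function. By Theorem~\ref{T:values} with $\delta=1$, the numbers $m(t_i(n))$ are linearly independent over $\Q$ for almost all $n$. At most one of them can then be a rational multiple of $\pi^{-2}L(E_{t_1(n)},2)$.
\end{proof}

We end this section with a statement about regulators. For an elliptic curve $E/\Q$, let $K_2^T(E)$ be the kernel of the tame symbols on $K_2(\Q(E))$. Let $\gamma$ generate the subgroup $H_1(E(\C),\Z)^-$ on which complex conjugation acts by $-1$. The regulator $\mathrm{reg}\colon K_2^T(E)\to\R$ is induced by
\[
\{f,g\}\longmapsto\frac1{2\pi}\int_\gamma\bigl(\log|f|\,d\arg g-\log|g|\,d\arg f\bigr).
\]

\begin{corollary}\label{C:reg}
Let $E=\cC_{t_1(n)}$, where $t_1$ belongs to System IV. For almost all $n$, the group $\mathrm{reg}(K_2^T(E))$ has rank at least $4$. In particular, it is dense in $\R$.
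\end{corollary}

\begin{proof}
For rational $t>27$, the symbol $\{x,y\}$ defines an element of $K_2^T(\cC_t)\otimes\Q$. By Deninger's formula, its regulator is a non-zero rational multiple of $\nu(t)$; see \cite{Deninger}, \cite{RV}, and \cite[\S2]{ST}. Pulling back along an isogeny $E\to\cC_{t_i(n)}$ over $\Q$ multiplies the regulator by a non-zero integer. So the $\Q$-span of $\mathrm{reg}(K_2^T(E))$ contains the four numbers $\nu(t_i(n))$, and Theorem~\ref{T:values} applies.
\end{proof}

\section{Examples}\label{S:examples}

In two of our systems, one of the competing parameters is integral. The usual conjectures then tell us which parameter is the counterexample.

\begin{example}[System II]
The roots of $U^2-nU-2$ are $u=1/v$ and $u'=-2v$. The number $k=(1+4v^3)/v$ in the proof of Lemma~\ref{L:Q} is thus the algebraic integer $u+u'^2$, and $t_3(n)$ and $t_1(n)$ are the two parameters in \eqref{E:sample}. The first is an algebraic integer. For the second we have
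\[
t_1(n)=k+15+\frac{27(2k+3)}{k^2+3k+9}.
\]
The conjugates of $k$ are asymptotic to $n$ and $n^2$, so for large $n$ the last term has norm strictly between $0$ and $1$. Hence $t_1(n)$ is not an algebraic integer. If Conjecture~\ref{C:ST} holds for algebraic integers, then by Theorem~\ref{T:quadratic} it fails for $t_1(n)$ for almost all $n$.
\end{example}

\begin{example}[System III]
Here $\mu(t_2(n))=\m(x+x^{-1}+y+y^{-1}+n)$ is the subject of Boyd's original conjecture. If that conjecture holds, then Theorem~\ref{T:rational} shows that
\[
\frac{\pi^2}{L(\cF_{n^2},2)}\;\m\Bigl(x+\frac1x+y+\frac1y+\sqrt n+\frac4{\sqrt n}\Bigr)
\]
is irrational for almost all $n$, although the two polynomials define isogenous curves.
\end{example}

\section{Closing remarks}\label{S:remarks}

Conjecture~\ref{C:ST} should be restricted to algebraic integers $t$. We have no evidence against this restricted form, and our method cannot prove it, since the $L$-value is eliminated in the first step. For the same reason we cannot name an individual counterexample unconditionally. We expect that every non-integral $t$ satisfying the hypothesis is one. Corollary~\ref{C:reg} is consistent with Beilinson's conjecture, which concerns only the integral part of $K_2^T(E)$.

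The restriction to almost all $n$ comes from the term $\log x$ in \eqref{E:M}, and the bound on the degree comes from Theorem~\ref{T:CC}. A general theorem has recently been announced which equates the transcendence degree of a field of periods with the dimension of a Mumford--Tate group; see the account in \cite[\S4]{Xiang}. We have not used it. Together with a determination of the Mumford--Tate groups of the individual fibers, it could lead to full algebraic independence in Theorem~\ref{T:values}.

\end{document}
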